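# A Fréchet group whose square is not Fréchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a Fréchet topological group whose square is not Fréchet, and not even countably tight. More generally, for every $n\ge1$ there is a group $G$ such that $G^n$ is Fréchet and $G^{n+1}$ has uncountable tightness. It can be taken to be a precompact Boolean group or a real locally convex space. Under CH we also construct a countably compact group $G$ such that $G^n$ is Fréchet and $G^{n+1}$ is not. This answers two questions of Shibakov.

## 1. Introduction

All topological groups are Hausdorff. A space is *Fréchet* if every point in the closure of a set $A$ is the limit of a sequence from $A$. It is *sequential* if every sequentially closed set is closed. It is *countably tight* if every point in the closure of $A$ lies in the closure of a countable subset of $A$. Each property implies the next.

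Simon [12] constructed in ZFC a compact Fréchet space whose square is not Fréchet. For spaces, two factors with a bad product give a bad square by taking their disjoint sum. Groups have no such operation, and the square problem for groups has remained open. The main known results are the following.

* Malykhin and Shakhmatov [6] obtained by forcing a Fréchet group whose square is not countably tight.
* Shibakov [10] constructed under CH two countable Fréchet groups whose product is sequential but not Fréchet.
* Todorčević [14] constructed in ZFC *two* Fréchet groups whose product is not countably tight.
* Hrušák and Ramos-García [3] proved it consistent that every separable Fréchet group is metrizable. So there is no separable ZFC example.

In 2025, Kuzeljević, Milošević and Todorčević [5] described the existence in ZFC of a Fréchet group with non-Fréchet square as a "well-known, still open, problem", with [14] as the furthest advance. We solve this problem, together with its version for every finite power.

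**Theorem A (ZFC).** *Let $n\ge1$, and let $\mathbb K$ be $\mathbb F_2$ or $\mathbb R$. There is a topological vector space $G$ over $\mathbb K$ such that:*

1. *every countable subset of $G$ is metrizable;*
2. *$G^n$ is Fréchet;*
3. *$G^{n+1}$ is not countably tight.*

*For $\mathbb K=\mathbb F_2$, $G$ is a precompact Boolean group of cardinality $\aleph_1$. For $\mathbb K=\mathbb R$, $G$ is locally convex.*

Thus, in ZFC, none of the three convergence properties is preserved by squares of precompact groups or of locally convex spaces. By contrast, for spaces $C_p(X)$ all three pass to countable powers [2].

Shibakov [11, Questions 4 and 5] asked whether there are countably compact Fréchet groups with a non-Fréchet product, or a non-Fréchet square. He noted that their existence cannot be proved in ZFC. Our second theorem shows that it is independent of ZFC.

**Theorem B (CH).** *For every $n\ge1$ there is a Boolean group $G$, all of whose finite powers are sequential and sequentially compact, such that $G^n$ is Fréchet and $G^{n+1}$ is not.*

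The case $n=1$ also reduces the hypothesis of two earlier results from $\diamondsuit$ to CH. First, $G^2$ is a countably compact sequential group that is not Fréchet. Such groups were built from $\diamondsuit$ by Shakhmatov and Shibakov [9]. Second, $G$ is a countably compact Fréchet group without Arhangel'skii's property $\alpha_3$, because the product of an $\alpha_3$ Fréchet space and a regular countably compact Fréchet space is Fréchet [1]. Such a group was built from $\diamondsuit$ in [11, Theorem 2].

**The idea.** Both proofs exploit the fact that $n$ vectors cannot span $\mathbb K^{n+1}$. In Theorem A the elements of $G$ are functions $a(y,d)$, where $y$ lies over an Aronszajn tree and $d$ is a direction in $\mathbb K^{n+1}$. A function is small on a finite set of $y$'s if it is close there to a single linear function of $d$. So $n$ small functions nearly vanish in a common direction, while $n+1$ small functions need not. A reflection lemma shows that vanishing in any one direction suffices for countable tightness.

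The colouring in Section 2 and its two-model argument adapt Todorčević's square-bracket operation ([13], [15, Chapter 5]). Section 4 borrows from [9, 11] the device of maintaining countably many compact subgroups on which all later characters must be continuous.

## 2. A reflection lemma

Fix injections $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\beta|\alpha$ and $e_\alpha$ differ at only finitely many places whenever $\alpha<\beta$. This is the classical construction of an Aronszajn tree [4, II.5]. Let $T_\alpha$ be the set of all $t:\alpha\to\omega$ that differ from $e_\alpha$ at finitely many places, and let $T=\bigcup_{\alpha<\omega_1}T_\alpha$. Then $T$ is closed under initial segments, and $T_\alpha$ is countably infinite for $\alpha>0$.

Write $|t|$ for the domain of $t$. If $s,t\in T$ are incomparable, write $s\perp t$ and let $\Delta(s,t)$ be the first place where they differ. Let $\Lambda$ be the set of nonzero countable limit ordinals. Members of $T$ are finite-to-one, which gives:

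**(F)** If $t\in T$, $\gamma\in\Lambda$, $\gamma\le|t|$ and $m\in\omega$, then there is $\eta<\gamma$ such that $t(\xi)>m$ for all $\xi\in[\eta,\gamma)$.

Let $D$ be a nonempty countable set, and let $*\notin D$. Fix $c:\omega_1\to D$ such that $c^{-1}(d)$ is stationary for every $d\in D$. Let $\mathcal H$ be the countable set of eventually constant functions $\omega\to D$. Put
$$Y_\delta=T_\delta\times\mathcal H\quad(\delta\in\Lambda),\qquad Y=\bigcup_{\delta\in\Lambda}Y_\delta,\qquad X=Y\times D.$$

For $y=(t,h)\in Y$, $\alpha<\omega_1$ and $m\in\omega$, define
$$c_y(\alpha,m)=\begin{cases}c(\xi)&\text{if $\xi$ is least with $\alpha\le\xi<|t|$ and $t(\xi)\le m$},\\ h(m)&\text{if there is no such $\xi$.}\end{cases}$$
For $s\in T$ define $f_s:X\to D\cup\{*\}$ as follows, where $y=(t,h)$:
$$f_s(y,d)=\begin{cases}d&\text{if }t\subseteq s,\\ *&\text{if }s\subsetneq t,\\ c_y\big(|s|,\,t(\Delta(s,t))\big)&\text{if }s\perp t.\end{cases}$$
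For $\vec s\in T^k$ put $f_{\vec s}=(f_{s_i})_{i<k}$.

If $y=(t,h)\in Y$, $\delta\in\Lambda$ and $\delta\le|t|$, put
$$y^\delta=\big(t|\delta,\ c_y(\delta,\cdot)\big).$$
This belongs to $Y_\delta$. Indeed, if $\delta=|t|$ then $y^\delta=y$, and otherwise $c_y(\delta,m)=c(\delta)$ for all $m\ge t(\delta)$.

**Lemma 1.** *If $y=(t,h)\in Y$, $\delta\in\Lambda$ and $|s|<\delta\le|t|$, then $f_s(y,d)=f_s(y^\delta,d')$ for all $d,d'\in D$.*

*Proof.* If $s\subsetneq t$, both values are $*$. Otherwise $s$ is incomparable with both $t$ and $t|\delta$, with the same first difference. By the definition of $y^\delta$ we have $c_y(|s|,m)=c_{y^\delta}(|s|,m)$ for every $m$. ∎

A *model* is a countable elementary submodel $M$ of $H(\theta)$, for a sufficiently large regular $\theta$, that contains all the objects fixed so far. If $\delta=M\cap\omega_1$, then $T\cap M=\{t\in T:|t|<\delta\}$, and $Y_\beta\subseteq M$ for all $\beta\in\Lambda\cap\delta$.

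**Lemma 2 (Reflection).** *Let $M$ be a model and $\delta=M\cap\omega_1$. Let $B\in M$ be a subset of $T^k$, and let $\vec s\in B$. For every finite $F\subseteq Y_\delta$ and every $d\in D$ there is $\vec u\in B\cap M$ such that*
$$f_{\vec u}(y,d)=f_{\vec s}(y,d)\quad\text{for all }y\in F.$$

*Proof.* The coordinates $s_i$ with $|s_i|<\delta$ belong to $M$. We keep them fixed and replace $B$ by the corresponding section, which is also in $M$. So we may assume that $k\ge1$ and $|s_i|\ge\delta$ for all $i$. Then for every $(t,h)\in F$ and every $i$, either $t\subseteq s_i$ or $t\perp s_i$.

Let $P\in M$ be the set of all $\vec v\in T^k$ with the following property: for every $\beta<\omega_1$ there is $\vec u\in B$ with $v_i\subseteq u_i$ and $|u_i|\ge\beta$ for all $i$. For every $\zeta<\delta$, the tuple $(s_i|\zeta)_{i<k}$ lies in $P$. Otherwise, since this tuple is in $M$, some $\beta<\delta$ would witness the failure, and $\vec s$ refutes every such $\beta$.

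By (F), choose $\eta_0<\delta$ such that, whenever $(t,h)\in F$ and $t\perp s_i$,
$$\Delta(s_i,t)<\eta_0\quad\text{and}\quad t(\xi)>t(\Delta(s_i,t))\ \text{ for all }\xi\in[\eta_0,\delta).\tag{1}$$

Since $c^{-1}(d)$ is stationary, there is a countable $N\prec H(\omega_2)$ containing $T,B,P,\eta_0$ such that $\gamma=N\cap\omega_1$ satisfies $c(\gamma)=d$. All these parameters, including $d$, are in $M$, so we may take $N\in M$. Then $N\subseteq M$ and $\eta_0<\gamma<\delta$.

Put $\ell=\max_i s_i(\gamma)$. By (F), choose $\eta\in[\eta_0,\gamma)$ such that
$$s_i(\xi)>\ell\quad\text{for all }i<k\text{ and }\xi\in[\eta,\gamma).\tag{2}$$
Consider the statement:

> There are $\zeta\ge\eta$ and $\vec v\in P\cap(T_{\zeta+1})^k$ such that $v_i|\eta=s_i|\eta$ and $v_i(\zeta)\le\ell$ for all $i<k$.

It is true, as witnessed by $\zeta=\gamma$ and $v_i=s_i|(\gamma+1)$. Its parameters, including the nodes $s_i|\eta$, belong to $N$. So it has witnesses $\zeta,\vec v\in N$.

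Now $\zeta<\gamma$, so (2) gives $v_i(\zeta)\ne s_i(\zeta)$. Hence $v_i\perp s_i$ and $\Delta(v_i,s_i)\in[\eta,\gamma)$. Using (2) again,
$$m_i:=s_i(\Delta(v_i,s_i))>\ell\ge s_i(\gamma).\tag{3}$$
By (F), choose $\beta\in[\eta,\gamma)$ such that
$$s_i(\xi)>m_i\quad\text{for all }i<k\text{ and }\xi\in[\beta,\gamma).\tag{4}$$
As $\vec v\in P\cap N$ and $\beta\in N$, there is $\vec u\in B\cap N$ with $v_i\subseteq u_i$ and $\beta\le|u_i|<\gamma$ for all $i$.

We check that $\vec u$ works. Fix $y=(t,h)\in F$ and $i<k$.

*Case 1: $t\perp s_i$.* Put $m=t(\Delta(s_i,t))$. Since $|s_i|\ge|t|$, we have $f_{s_i}(y,d)=h(m)$. Since $u_i|\eta=s_i|\eta$, we have $u_i\perp t$ and $\Delta(u_i,t)=\Delta(s_i,t)$. By (1), no $\xi\in[|u_i|,\delta)$ satisfies $t(\xi)\le m$. So $f_{u_i}(y,d)=h(m)$ too.

*Case 2: $t\subseteq s_i$.* Then $f_{s_i}(y,d)=d$. Also $u_i\perp t$ and $t(\Delta(u_i,t))=m_i$. By (3) and (4), the least $\xi\ge|u_i|$ with $t(\xi)\le m_i$ is $\gamma$. So $f_{u_i}(y,d)=c(\gamma)=d$. ∎

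## 3. Proof of Theorem A

### The space

Give $\mathbb R$ its usual absolute value, and give $\mathbb F_2$ the absolute value $|0|=0$, $|1|=1$. On $\mathbb K^r$ we use the maximum norm, also written $|\cdot|$. Let
$$S=\{d\in\mathbb K^{n+1}:|d|=1\},$$
and let $D$ be a countable dense subset of $S$. For $\mathbb K=\mathbb F_2$ this means $D=S=\mathbb F_2^{n+1}\setminus\{0\}$. Write $v\cdot d=\sum_l v_ld_l$. A system of $n$ homogeneous linear equations in $n+1$ unknowns has a solution in $S$. Therefore:

**(L)** For all $v_1,\dots,v_n\in\mathbb K^{n+1}$ and $\varepsilon>0$, there is $d\in D$ with $|v_j\cdot d|<\varepsilon$ for all $j$.

Apply Section 2 to this $D$. Let $Z=S\cup\{*\}$, with $*$ isolated. This is a compact metrizable space. Define
$$G=\{\Phi\circ f_{\vec s}:\ k\ge1,\ \vec s\in T^k,\ \Phi\in C(Z^k,\mathbb K)\}.$$
Concatenating tuples shows that $G$ is a vector space of bounded functions on $X$. It also shows that the elements of $G^r$, viewed as functions $X\to\mathbb K^r$, are exactly the functions $\Phi\circ f_{\vec s}$ with $\Phi\in C(Z^k,\mathbb K^r)$.

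For $\delta\in\Lambda$, let $G_\delta$ be the subspace of functions that have a representation with all $|s_i|<\delta$. Every countable subset of $G$ is contained in some $G_\delta$.

Let $\mathcal F$ be the family of nonempty finite sets $F$ contained in a single $Y_\beta$. We call $\beta$ the *level* of $F$. For $F\in\mathcal F$ and $a\in G$ put
$$p_F(a)=\inf_{v\in\mathbb K^{n+1}}\ \sup_{y\in F,\ d\in D}|a(y,d)-v\cdot d|.$$
This is the uniform distance from the restriction of $a$ to $F\times D$ to a linear subspace, so $p_F$ is a seminorm. Give $G$ the topology generated by these seminorms. For $a=(a_j)\in G^r$ write $p_F(a)=\max_jp_F(a_j)$.

For $\mathbb K=\mathbb R$ the topology is locally convex. For $\mathbb K=\mathbb F_2$ each $p_F$ takes values in $\{0,1\}$. Its kernel contains every function in $G$ that vanishes on the finite set $F\times D$, so the kernel has finite index. Hence the topology is precompact. In this case $|G|\le\aleph_1$, and equality will follow from part 3 of the theorem.

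We record one computation:
$$\text{if $a(y,\cdot)$ is constant for each $y\in F$, then }p_F(a)=\max_{F\times D}|a|.\tag{5}$$
The inequality $\le$ follows by taking $v=0$. The inequality $\ge$ holds because $\inf_{d\in D}|v\cdot d|=0$ for every $v$, by (L).

**The topology is Hausdorff.** Suppose that $a=\Phi\circ f_{\vec s}$ satisfies $p_F(a)=0$ for all $F$, and let $y\in Y_\delta$. Since $T_\delta$ is infinite, there is $y'=(t',h')\in Y_\delta$ with $t'\not\subseteq s_i$ for all $i$. Then $a(y',\cdot)$ is constant, and so it is zero by (5). Finally,
$$|a(y,d)-a(y',d)|\le2p_{\{y,y'\}}(a)=0$$
for every $d$. Thus $a=0$.

### Countable subsets are metrizable

If $F\in\mathcal F$ has level at least $\delta\in\Lambda$, put $F^\delta=\{y^\delta:y\in F\}$. Lemma 1 and (5) give
$$p_F(a)=\max_{y\in F^\delta}|a(y,d)|=p_{F^\delta}(a)\qquad(a\in G_\delta,\ d\in D).\tag{6}$$
So the topology of $G_\delta$ is generated by the countably many $p_F$ of level at most $\delta$. Hence $G_\delta$ is metrizable. This proves part 1.

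### $G^n$ is Fréchet

Let $A\subseteq G^n$ and $0\in\overline A$. Take a model $M$ with $A\in M$, and put $\delta=M\cap\omega_1$. By elementarity, $A\cap M\subseteq G_\delta^n$. As $G_\delta^n$ is metrizable, it suffices to prove that $0\in\overline{A\cap M}$.

Fix a finite $\mathcal E\subseteq\mathcal F$ and a rational $\varepsilon>0$. We find $b\in A\cap M$ with $p_F(b)<4\varepsilon$ for all $F\in\mathcal E$.

Let $\mathcal E_0$ consist of the members of $\mathcal E$ of level less than $\delta$. Then $\mathcal E_0\in M$, and so
$$A_0=\{b\in A:p_F(b)<\varepsilon\text{ for all }F\in\mathcal E_0\}\in M.$$
Choose a nonempty finite $F^*\subseteq Y_\delta$ that contains $F^\delta$ for every $F\in\mathcal E\setminus\mathcal E_0$.

Since $0\in\overline A$, there is $a=(a_1,\dots,a_n)\in A_0$ with $p_{F^*}(a)<\varepsilon$. Choose $v_1,\dots,v_n$ such that $|a_j(y,d)-v_j\cdot d|<\varepsilon$ on $F^*\times D$. By (L), there is a single $d\in D$ such that
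$$|a(y,d)|<2\varepsilon\quad\text{for all }y\in F^*.\tag{7}$$

Write $a=\Psi\circ f_{\vec s}$ with $\vec s\in T^k$. The space $C(Z^k,\mathbb K^n)$ is separable in the uniform norm and belongs to $M$. So it has an element $\Phi\in M$ with $\|\Phi-\Psi\|_\infty<\varepsilon$. The set
$$B=\{\vec u\in T^k:\ \|b-\Phi\circ f_{\vec u}\|_\infty<\varepsilon\text{ for some }b\in A_0\}$$
belongs to $M$ and contains $\vec s$. Lemma 2 gives $\vec u\in B\cap M$ with $f_{\vec u}(y,d)=f_{\vec s}(y,d)$ for all $y\in F^*$. By elementarity, some $b\in A_0\cap M$ witnesses that $\vec u\in B$. For $y\in F^*$, (7) gives
$$|b(y,d)|<\varepsilon+|\Phi(f_{\vec s}(y,d))|<2\varepsilon+|a(y,d)|<4\varepsilon.$$
Since $b\in G_\delta^n$, (6) yields $p_F(b)<4\varepsilon$ for all $F\in\mathcal E\setminus\mathcal E_0$. For $F\in\mathcal E_0$ the inequality holds because $b\in A_0$. This proves part 2.

### $G^{n+1}$ is not countably tight

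Put
$$A=\{a\in G^{n+1}:a(x)\in S\text{ for every }x\in X\}.$$
A countable $C\subseteq A$ lies in some $G_\delta^{n+1}$. For any $y\in Y_\delta$, (6) gives $p_{\{y\}}(a)=1$ for all $a\in C$. Thus $0\notin\overline C$.

It remains to show that $0\in\overline A$. It suffices to find, for each nonempty finite $W\subseteq Y$, some $a\in A$ with
$$a(y,d)=d\quad\text{for all }y\in W,\ d\in D.\tag{8}$$
Indeed, on $W\times D$ each coordinate of such an $a$ is one fixed linear function of $d$. So $p_F(a)=0$ for every $F\in\mathcal F$ contained in $W$.

Let $R\subseteq T$ be the set of first coordinates of members of $W$. Let $\vec s=(s_i)_{i<k}$ list the members of $R$, together with the nodes $t|(\Delta(t,t')+1)$ for incomparable $t,t'\in R$. For $t\in R$ put $J(t)=\{i:s_i\subsetneq t\}$.

The sets $J(t)$ are pairwise distinct. If $t\subsetneq t'$, then $t$ is a proper initial segment of $t'$ but not of itself. If $t\perp t'$, then $t|(\Delta(t,t')+1)$ is a proper initial segment of $t$, because $|t|$ is a limit, and it is not an initial segment of $t'$.

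Therefore the clopen sets
$$Z_t=\{z\in Z^k:\{i:z_i=*\}=J(t)\}\qquad(t\in R)$$
are pairwise disjoint. Choose $i(t)$ with $s_{i(t)}=t$, and note that $i(t)\notin J(t)$. Define $\Phi(z)=z_{i(t)}$ on $Z_t$, and let $\Phi$ take a fixed value in $S$ outside $\bigcup_tZ_t$. Then $\Phi:Z^k\to S$ is continuous, so $a=\Phi\circ f_{\vec s}\in A$.

If $y=(t,h)\in W$, then $f_{\vec s}(y,d)\in Z_t$, and hence $a(y,d)=f_t(y,d)=d$. This is (8), and Theorem A is proved. ∎

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3 and has its own notation.

### Systems of compact subgroups

Put $I=\omega\times\omega$, and call the sets $\{j\}\times\omega$ *columns*. Let $V=(\mathbb F_2^{n+1})^I$, a compact metrizable Boolean group. For $J\subseteq I$, let $V_J$ be the subgroup of elements supported in $J$. Thus $V_i:=V_{\{i\}}$ has dimension $n+1$.

Let $B_m$ be the set of elements of $V$ whose support has at most $m$ points. The set $B=\bigcup_mB_m$ is countable. For a subgroup $K\subseteq V$, let $\sigma_m(K)\subseteq I$ be the union of the supports of the elements of $K\cap B_m$. If $F$ is a finite subgroup, then
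$$\sigma_m(K+F)\setminus\sigma_{2m}(K)\text{ is finite.}\tag{9}$$
To see this, choose an element of $B_m$ in each coset of $K$ in $K+F$ that meets $B_m$. Every element of $(K+F)\cap B_m$ differs from a chosen one by an element of $K\cap B_{2m}$.

A *character* is a homomorphism to $\mathbb F_2$, not necessarily continuous. We use two standard facts about a closed subgroup $K\subseteq V$:

* A continuous character of $K$ extends to a continuous character of $V$.
* If $F$ is a finite subgroup, then $K$ is open in $K+F$. So a character of $K+F$ that is continuous on $K$ is continuous.

An increasing sequence $(K_j)$ of closed subgroups of $V$ generates a *system* $\mathcal K$: the family of all closed subgroups contained in $K_j+F$ for some $j$ and some finite subgroup $F$. A system is closed under finite sums, and
$$\mathcal I(\mathcal K)=\{J\subseteq I:V_J\in\mathcal K\}$$
is an ideal containing the finite sets. Call $\mathcal K$ *good* if $\sigma_m(K)\in\mathcal I(\mathcal K)$ for all $K\in\mathcal K$ and all $m$. By (9), it suffices to check this for the generators. The union of a countable chain of good systems is a good system.

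**Lemma 3.** *Let $\mathcal K$ be a good system, and let $a_k\to0$ in $V^n$. There are a good system $\mathcal K'\supseteq\mathcal K$, a subsequence $(a_{k_p})$, a set $J\subseteq I$ and a character $\psi$ of $V$ such that:*

* (a) *one member of $\mathcal K'$ contains the $n$ entries of every $a_{k_p}$;*
* (b) *$\psi$ is continuous on each member of $\mathcal K$, and vanishes on the entries of every $a_{k_p}$;*
* (c) *$\psi|V_i\ne0$ for every $i\in J$;*
* (d) *$J'\setminus J\in\mathcal I(\mathcal K)$ for every $J'\in\mathcal I(\mathcal K')$.*

*Proof.* Write $\mathcal I=\mathcal I(\mathcal K)$, and regard each $a_k$ as a linear map $\mathbb F_2^n\to V$.

*Step 1: a normal form.* Call a sequence in $V$ *bounded* if it lies in $K+B_m$ for some $K\in\mathcal K$ and some $m$. The vectors $\lambda$ for which $(a_k(\lambda))_k$ is bounded form a subspace $U\subseteq\mathbb F_2^n$. This subspace can only grow on passing to a subsequence, so we may assume that no subsequence enlarges it. Let $W$ be a complement of $U$. For each $\lambda\in W\setminus\{0\}$, $K\in\mathcal K$ and $m\in\omega$,
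$$a_k(\lambda)\notin K+B_m\quad\text{for all large }k.\tag{10}$$

For $\lambda$ in a fixed basis of $U$, write $a_k(\lambda)$ as an element of a fixed member of $\mathcal K$ plus a fixed finite number of terms, each supported at one point. Consider one of these terms, and let it lie in $V_{i_k}$. After passing to a subsequence, either $\{i_k:k\in\omega\}\in\mathcal I$, or each member of $\mathcal I$ contains $i_k$ for only finitely many $k$. In the first case, absorb the term by enlarging the member of $\mathcal K$. In the second case, put $i_k$ into a set $J_k$.

Doing this for each of the finitely many terms gives $K^*\in\mathcal K$, $r\in\omega$ and sets $J_k\subseteq I$ with $|J_k|\le r$, such that $a_k[U]\subseteq K^*+V_{J_k}$ and
$$\text{each member of $\mathcal I$ is disjoint from $J_k$ for all large $k$.}\tag{11}$$
Put $Q_k=V_{J_k}+a_k[W]$. We can write $a_k=\kappa_k+q_k$ with linear maps $\kappa_k:\mathbb F_2^n\to K^*$ and $q_k:\mathbb F_2^n\to Q_k$. The groups $Q_k$ are finite. By (11) and $a_k\to0$, each neighbourhood of $0$ contains $Q_k$ for all large $k$.

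*Step 2: independence.* We claim that for each $R\in\mathcal K$ and each $m$, all large $k$ satisfy
$$R\cap Q_k=\{0\}\quad\text{and}\quad(R+Q_k)\cap B_m\subseteq(R\cap B_m)+V_{J_k}.\tag{12}$$
By (10), (11) and goodness, for all large $k$ we have $a_k[W\setminus\{0\}]\cap(R+B_{m+r})=\emptyset$ and $J_k\cap\sigma_{m+r}(R)=\emptyset$. Fix such a $k$, and suppose that
$$x=\rho+y+a_k(\lambda)\in B_m,\qquad\rho\in R,\ y\in V_{J_k},\ \lambda\in W.$$
Then $a_k(\lambda)\in R+B_{m+r}$, so $\lambda=0$. Hence $\rho=x+y\in R\cap B_{m+r}$, and the supports of $\rho$ and $y$ are disjoint. It follows that $\rho\in B_m$, and that $\rho=0$ if $x=0$. This proves (12).

*Step 3: the new system.* Let $(K_j)$ generate $\mathcal K$, with $K^*\subseteq K_0$. Enumerate $B=\{w_l:l\in\omega\}$. We choose $k_0<k_1<\cdots$ and open subgroups $O_0\supseteq O_1\supseteq\cdots$ of $V$. At step $p$ the groups
$$R_{j,p}=K_j+Q_{k_0}+\dots+Q_{k_{p-1}}\in\mathcal K$$
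are already defined. They are closed, so we can choose $O_p$ such that
$$w_l\notin R_{j,p}\ \Longrightarrow\ w_l\notin R_{j,p}+O_p\qquad(j,l\le p).$$
Then choose $k_p$ so large that $Q_{k_p}\subseteq O_p$, and that (12) holds with $k=k_p$, $R=R_{j,p}$ and $m=j$ for every $j\le p$.

Let $L$ be the closure of $\sum_pQ_{k_p}$, let $J=\bigcup_pJ_{k_p}$, and let $\mathcal K'$ be generated by $(K_j+L)_j$. Then (a) holds for the group $K_0+L$. Also $V_J\subseteq L$, so $J\in\mathcal I(\mathcal K')$.

For every $p$ we have $K_j+L\subseteq R_{j,p}+O_p$. By the choice of the groups $O_p$,
$$(K_j+L)\cap B=\bigcup_p(R_{j,p}\cap B).$$
By (12) and induction on $p\ge j$, we have $\sigma_j(R_{j,p})\subseteq\sigma_j(R_{j,j})\cup J$. Hence $\sigma_j(K_j+L)\setminus J\in\mathcal I$ for all $j$. The sets $\sigma_m(K_j+L)$ increase with both $m$ and $j$. So (9) gives
$$\sigma_m(K)\setminus J\in\mathcal I\quad\text{for all }K\in\mathcal K'\text{ and }m\in\omega.$$
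This shows that $\mathcal K'$ is good. It also gives (d), since $\sigma_1(V_{J'})=J'$.

*Step 4: the character.* Take a basis of $Q_k$ that contains a basis of $V_i$ for each $i\in J_k$. The range of $q_k$ has dimension at most $n$. So we can delete at most $n$ basis vectors to obtain a basis of $Q_k$ modulo $\operatorname{ran}q_k$. Let $\psi_k$ be the character of $Q_k$ that vanishes on $\operatorname{ran}q_k$ and equals $1$ on the remaining basis vectors. Since $\dim V_i=n+1$, we have $\psi_k|V_i\ne0$ for every $i\in J_k$.

Put $\psi=0$ on $R_{0,0}=K_0$. Suppose that $\psi$ is defined and continuous on $R_{p,p}$. By (12), $R_{p,p+1}=R_{p,p}\oplus Q_{k_p}$. Extend $\psi$ to this group by using $\psi_{k_p}$ on the second summand. The extension is continuous, and we extend it continuously to $R_{p+1,p+1}$. After $\omega$ steps, extend $\psi$ algebraically to $V$. Since $\psi$ vanishes on $K^*$ and on each $\operatorname{ran}q_{k_p}$, both (b) and (c) hold. ∎

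### The construction

Assume CH. We construct increasing good systems $\mathcal K_\beta$, characters $\varphi_\beta$ of $V$ and sets $J^\beta\subseteq I$, for $\beta<\omega_1$.

Let $\mathcal K_0$ be generated by the groups $V_{\{0,\dots,j\}\times\omega}$. It is good, and $\mathcal I(\mathcal K_0)$ consists of the sets covered by finitely many columns. At limit stages take unions.

Suppose $\alpha\le\beta\le\omega_1$ and the characters $\varphi_\xi$, $\xi<\beta$, are defined. The *$\beta$-extension* of $(x,y)\in V\times\mathbb F_2^\alpha$ is the point of $V\times\mathbb F_2^\beta$ obtained by setting $y(\xi)=\varphi_\xi(x)$ for $\alpha\le\xi<\beta$. Tuples are extended entrywise.

Using CH, list the following tasks in type $\omega_1$, each one cofinally often:

1. a sequence $(x_k)$ converging to $0$ in $V$;
2. an ordinal $\alpha<\omega_1$ together with a sequence in $(V\times\mathbb F_2^\alpha)^n$.

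At stage $\beta$, choose a sequence $a_k\to0$ in $V^n$ as follows.

* For a task of type 1, take $a_k=(x_k,0,\dots,0)$.
* For a task of type 2, suppose that $\alpha\le\beta$ and that the sequence of $\beta$-extensions has a subsequence converging to $0$. Choose such a subsequence, and let $(a_k)$ be its projection to $V^n$.
* In all other cases, take $a_k=0$.

Apply Lemma 3 to $\mathcal K_\beta$ and $(a_k)$, and put $\mathcal K_{\beta+1}=\mathcal K'$, $\varphi_\beta=\psi$ and $J^\beta=J$. By (b),
$$\varphi_\xi\text{ is continuous on each member of }\mathcal K_\beta\text{ whenever }\xi\ge\beta.\tag{13}$$

Finally, let
$$G=\{(x,y)\in V\times\mathbb F_2^{\omega_1}:\ y(\xi)=\varphi_\xi(x)\text{ for all but countably many }\xi\},$$
with the topology inherited from the product. It is a Boolean topological group. For $x\in V$ write $\hat x=(x,(\varphi_\xi(x))_{\xi<\omega_1})\in G$.

### Verification

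**The finite powers of $G$ are sequentially compact.** It suffices to treat $G$. Let $(x_k,y_k)\in G$. Pass to a subsequence with $x_k\to x$, and translate by $\hat x$, so that $x_k\to0$. By the tasks of type 1, we may assume that all $x_k$ lie in one member of some $\mathcal K_\beta$.

Choose a countable $\alpha\ge\beta$ such that $y_k(\xi)=\varphi_\xi(x_k)$ for all $k$ and all $\xi\ge\alpha$. By (13), $y_k(\xi)\to0$ for $\xi\ge\alpha$. A further subsequence converges in the countably many coordinates below $\alpha$. Its limit has the form $(0,y)$ with $y$ of countable support, so it belongs to $G$.

**The finite powers of $G$ are sequential.** Let $\pi:G^r\to V^r$ be the projection. Its kernel is a $\Sigma$-product of two-element groups, and is therefore Fréchet [7]. By homogeneity, it suffices to show that a sequentially closed $A\subseteq G^r$ with $0\in\overline A$ contains $0$.

Given a clopen neighbourhood $O$ of $0$, choose $g_k\in A\cap O$ with $\pi(g_k)\to0$. Some subsequence converges, and its limit lies in $A\cap O\cap\ker\pi$. Hence $0\in\overline{A\cap\ker\pi}$. Since $\ker\pi$ is Fréchet, $0\in A$.

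**$G^n$ is Fréchet.** Sequential spaces are countably tight, so it suffices to consider a countable $A\subseteq G^n$ with $0\in\overline A$. List $A$ as $(g_k)$, repeating each element infinitely often. This sequence is the $\omega_1$-extension of a task of type 2 with some ordinal $\alpha$. That task occurs at a stage $\beta\ge\alpha$.

The group $(V\times\mathbb F_2^\beta)^n$ is metrizable, so the projections of the $g_k$ to it have a subsequence converging to $0$. At stage $\beta$ one such subsequence was chosen, and Lemma 3 thinned it further. The resulting subsequence of $(g_k)$ converges to $0$ in $V^n$ and in all coordinates below $\beta$, by its choice. It is zero in coordinate $\beta$ by (b). It converges to $0$ in all coordinates above $\beta$ by (a) and (13). So it converges to $0$ in $G^n$.

**$G^{n+1}$ is not Fréchet.** For $i\in I$ choose a basis $b_{i,0},\dots,b_{i,n}$ of $V_i$, and put
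$$z_i=(\hat b_{i,0},\dots,\hat b_{i,n})\in G^{n+1}.$$
These points are distinct and nonzero. By (13) for $\mathcal K_0$, we have $z_{(j,m)}\to0$ as $m\to\infty$, for each $j$.

*Claim. If the points $i_k$ lie in pairwise different columns, then $z_{i_k}\not\to0$.*

The sequence $(b_{i_k,0})$ converges to $0$ in $V$, so it is a task of type 1. Some subsequence therefore lies in a member $K$ of some $\mathcal K_\beta$. Since $\sigma_1(K)\in\mathcal I(\mathcal K_\beta)$, that ideal contains an infinite set $P\subseteq\{i_k:k\in\omega\}$.

Take the least $\beta$ for which such a set $P$ exists. It is neither $0$ nor a limit, so $\beta=\xi+1$ for some $\xi$. By (d) and minimality, $P\setminus J^\xi$ is finite. By (c), for each $i\in P\cap J^\xi$ some entry of $z_i$ equals $1$ in coordinate $\xi$. This proves the claim.

We finish with an argument of Nyikos [8]. Put
$$A=\{z_{(0,j)}+z_{(j,m)}:j\ge1,\ m\in\omega\}.$$
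For each fixed $j$, these points are nonzero and converge to $z_{(0,j)}\ne0$. Since $z_{(0,j)}\to0$, we have $0\in\overline A$. A sequence in $A$ converging to $0$ would have a subsequence $z_{(0,j_k)}+z_{(j_k,m_k)}$ with $(j_k)$ strictly increasing. Then $z_{(j_k,m_k)}\to0$, contrary to the claim. Theorem B is proved. ∎

Precompact examples thus exist in ZFC, while the existence of countably compact ones is independent of ZFC. We do not know whether ZFC alone yields a pseudocompact Fréchet group whose square is not Fréchet.
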